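\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[margin=1in]{geometry}

\newcommand{\Cover}{\text{\tt Cover}}
\newcommand{\SPoA}{\text{\tt SPoA}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}

\newtheorem{thm}{Theorem}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}

\begin{document}
\title{Counting Mutants Shows that \\ Exclusive Rewards Optimize Coverage}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the dispersal game, each of $k$ selfish players picks one of $M$ sites, and the group is credited with the total value of the sites that were picked. Collet and Korman (2018) singled out the \emph{exclusive} policy, which pays a player only if it is alone at its site. They proved that the symmetric equilibrium of this policy is unique, is evolutionarily stable, and is the unique symmetric strategy of maximum coverage, and that no other congestion policy has Symmetric Price of Anarchy 1.

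We give a simpler proof of all these statements. Let $D_\ell$ be the advantage of the equilibrium strategy over a mutant strategy when $\ell$ of the opponents are mutants. The difference $D_{\ell+1}-D_\ell$ is a weighted sum of squares, so the advantage grows with the number of mutants. Optimality, stability and uniqueness then follow by taking the sum, an average, and the last term of this sequence. Every other policy is ruled out by an instance with two sites.
\end{abstract}

\section{Introduction}

Foragers that cannot communicate all prefer the richest patches, although the group would collect more if they spread out. A cost for meeting at a patch pushes them apart, and one may ask how large this cost should be. Collet and Korman \cite{CK} found an exact answer: colliding individuals should lose the whole reward, and no more than that.

Their analysis treats uniqueness, optimality and stability by three separate arguments. The aim of this paper is to derive all three from one elementary identity, and to shorten the proof that the answer is exact. We begin with the model of \cite{CK}.

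\subsection{The Dispersal Game}

Fix the number of players $k\geq 2$. Each site $x\in[M]=\{1,\ldots,M\}$ has a \emph{value} $f(x)>0$. A \emph{strategy} is a probability distribution on $[M]$, and the players draw their sites independently. When all of them use $p$, the expected total value of the visited sites is the \emph{coverage}
\[
\Cover(p)=\sum_x f(x)\left(1-(1-p(x))^k\right).
\]
Rewards are set by a \emph{congestion function}, that is, a non-increasing $C:[k]\to\mathbb{R}$ with $C(1)=1$. If $\ell$ players pick $x$, each is paid $f(x)C(\ell)$. The \emph{exclusive} function $C_{exc}$ vanishes at every $\ell\geq2$.

\subsection{Equilibria and the Evaluation of Policies}

Against $k-1$ opponents using $p$, the expected reward for picking $x$ is
\begin{equation}\label{eq:value}
\nu_p(x)=f(x)\sum_{j=0}^{k-1}C(j+1)\binom{k-1}{j}p(x)^j(1-p(x))^{k-1-j},
\end{equation}
where $0^0=1$ throughout. We call $p$ a \emph{symmetric equilibrium} if no strategy earns more than $p$ against these opponents. Equivalently, every site in the support of $p$ maximizes $\nu_p$. Ecologists call such a strategy an \emph{Ideal Free Distribution (IFD)} \cite{FL}.\footnote{The definition in \cite{CK} also asks that unused sites be strictly worse than used ones. A distribution with that property is a symmetric equilibrium, so our results apply to it. Allowing ties covers instances such as $k=2$, $f=(2,2,1)$, where the exclusive equilibrium $(\frac12,\frac12,0)$ has $\nu_p\equiv1$.}

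The \emph{Symmetric Price of Anarchy} $\SPoA(C)$ is the supremum of $\max_\sigma\Cover(\sigma)/\Cover(p)$ over all $M$, all $f$, and all symmetric equilibria $p$ under $C$.

\subsection{Evolutionary Stability}

Write $\cE(\rho;\sigma^{k-1-\ell},\pi^\ell)$ for the expected reward of strategy $\rho$ when $\ell$ opponents use $\pi$ and the others use $\sigma$. In an infinite population of $\sigma$-players where a fraction $\epsilon$ has mutated to $\pi$, strategy $\rho$ earns on average
\begin{equation}\label{eq:U}
\cU[\rho;(1-\epsilon)\sigma+\epsilon\pi]=\sum_{\ell=0}^{k-1}\binom{k-1}{\ell}\epsilon^\ell(1-\epsilon)^{k-1-\ell}\,\cE(\rho;\sigma^{k-1-\ell},\pi^\ell).
\end{equation}
Following \cite{MSP,BR,CK}, we say that $\sigma$ is an \emph{Evolutionarily Stable Strategy (ESS)} if each $\pi\neq\sigma$ admits $\epsilon_\pi>0$ such that, for $0<\epsilon\leq\epsilon_\pi$, the quantity \eqref{eq:U} is strictly larger for $\rho=\sigma$ than for $\rho=\pi$.

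\subsection{Our Results}

We reprove Theorems 3, 4 and 6 and Corollary 5 of \cite{CK}, including the existence and uniqueness of the exclusive equilibrium $\sigma^\star$.

\begin{thm}\label{thm:ESS}
Under $C_{exc}$ there is exactly one symmetric equilibrium $\sigma^\star$. It is an ESS, and one can take $\epsilon_\pi=1$ for every $\pi\neq\sigma^\star$.
\end{thm}

\begin{thm}\label{thm:opt}
Every strategy $\pi\neq\sigma^\star$ satisfies $\Cover(\pi)<\Cover(\sigma^\star)$.
\end{thm}

\noindent Together, the two theorems give the following.

\begin{corollary}
The exclusive function has $\SPoA(C_{exc})=1$.
\end{corollary}

\noindent No other policy does as well.

\begin{thm}\label{thm:crit}
If $C$ is a congestion function other than $C_{exc}$, then $\SPoA(C)>1$. This is witnessed by an instance with two sites.
\end{thm}

\noindent The proofs rely on no outside result beyond the intermediate value theorem.

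\subsection{Related Work}

In \cite{CK}, uniqueness of the equilibrium is argued separately by comparing equilibrium payoffs. Optimality comes from a compactness and perturbation argument. Stability comes from a case distinction on the mutant's support, two applications of H\"older's inequality, and an analysis of the equality case. The payoff differences that we call $D_\ell$ already appear there, and are bounded one at a time. Our simplification is to subtract consecutive ones, and to notice that their sum is the loss in coverage. The use of a non-constant polynomial for Theorem~\ref{thm:crit} is also from \cite{CK}, where its roots are counted on an instance with at least $2k$ occupied sites.

Korman and Rodeh \cite{KR} extend the game to several rounds. They show that under the exclusive policy the symmetric equilibrium is essentially unique, and that every equilibrium performs at least as well as every symmetric profile. This gives a game-theoretic proof of the non-strict form of Theorem~\ref{thm:opt}. Their main results do not include evolutionary stability or the strict inequality of Theorem~\ref{thm:crit}. We write $\sigma^\star$ in the form in which they present the search algorithm of Fraigniaud, Korman and Rodeh \cite{FKR}.

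It is known that the exclusive reward is a player's marginal contribution to coverage \cite{KR}, so that coverage is a potential in the sense of \cite{Ros,MS}. Nakajima \cite{Nak} uses this for pure equilibria. It is also the reason behind our telescoping identity \eqref{eq:sum}.

Finally, general theory offers another route to Theorems~\ref{thm:ESS} and~\ref{thm:opt}. One shows that the potential is strictly concave on symmetric profiles, and identifies its first-order conditions with the equilibrium conditions. Michou, Kontalexi and Fotakis \cite{MKF} do this for congestion games with strictly increasing costs. Stability then follows as in the stable games of Hofbauer and Sandholm \cite{HS}. Claim~\ref{clm:chain} below is a discrete counterpart of their ``self-defeating externalities'' condition, and for $k=2$ its proof amounts to checking that condition. The discrete version needs neither derivatives nor optimality conditions. It also compares payoffs for each fixed number of mutants, as \cite{CK} does, whereas concavity compares the averages \eqref{eq:U}.

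\section{The Equilibrium of the Exclusive Policy}

In this section and the next, $C=C_{exc}$. A player at $x$ is then paid $f(x)$ if all its opponents avoid $x$, and nothing otherwise.

\subsection{The Strategy $\sigma^\star$}

For $\alpha\geq0$, put
\[
\sigma^\star(x)=\max\left\{0,\;1-\alpha f(x)^{-1/(k-1)}\right\}.
\]
The sum $\sum_x\sigma^\star(x)$ is continuous in $\alpha$, equals $M\geq1$ at $\alpha=0$, and vanishes for large $\alpha$. Fix $\alpha$ so that it equals 1.

\begin{claim}\label{clm:eq}
$\sigma^\star$ is a symmetric equilibrium.
\end{claim}
\begin{proof}
We have $\nu_{\sigma^\star}(x)=f(x)(1-\sigma^\star(x))^{k-1}=\min\{f(x),\alpha^{k-1}\}$. This is at most $\alpha^{k-1}$, with equality whenever $\sigma^\star(x)>0$.
\end{proof}

If the sites are sorted by decreasing value, the support of $\sigma^\star$ is some $[W]$, and normalization gives $\alpha=(W-1)/\sum_{x\leq W}f(x)^{-1/(k-1)}$, as in \cite{CK}. We shall not need this formula.

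\subsection{The Advantage of $\sigma^\star$ Grows with the Number of Mutants}

Fix a strategy $\pi\neq\sigma^\star$. Let $a_x=1-\sigma^\star(x)$ and $b_x=1-\pi(x)$ be the probabilities of avoiding $x$, so that $\sigma^\star(x)-\pi(x)=b_x-a_x$. For $0\leq\ell\leq k-1$, the advantage of $\sigma^\star$ over $\pi$ when $\ell$ opponents use $\pi$ is
\begin{equation}\label{eq:D}
D_\ell:=\cE(\sigma^\star;(\sigma^\star)^{k-1-\ell},\pi^\ell)-\cE(\pi;(\sigma^\star)^{k-1-\ell},\pi^\ell)
=\sum_x f(x)\,(b_x-a_x)\,a_x^{k-1-\ell}\,b_x^{\ell}.
\end{equation}

\begin{claim}\label{clm:chain}
$0\leq D_0<D_1\leq D_2\leq\cdots\leq D_{k-1}$.
\end{claim}
\begin{proof}
Claim~\ref{clm:eq} gives $D_0\geq0$. For $0\leq\ell\leq k-2$, subtracting two instances of \eqref{eq:D} gives
\[
D_{\ell+1}-D_\ell=\sum_x f(x)\,(b_x-a_x)^2\,a_x^{k-2-\ell}\,b_x^{\ell}\;\geq\;0.
\]
Since $\pi\neq\sigma^\star$, some site has $\pi(x)>\sigma^\star(x)$, that is, $a_x>b_x\geq0$. Its term is positive when $\ell=0$.
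\end{proof}

\subsection{$\sigma^\star$ Maximizes Coverage}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
By the factorization $b^k-a^k=(b-a)\sum_{\ell=0}^{k-1}a^{k-1-\ell}b^\ell$ and Claim~\ref{clm:chain},
\begin{equation}\label{eq:sum}
\Cover(\sigma^\star)-\Cover(\pi)=\sum_x f(x)\,(b_x^k-a_x^k)=D_0+D_1+\cdots+D_{k-1}>0. \qedhere
\end{equation}
\end{proof}

\section{The Equilibrium is Unique and Evolutionarily Stable}

\begin{proof}[Proof of Theorem~\ref{thm:ESS}]
Let $\pi\neq\sigma^\star$. By Claim~\ref{clm:chain}, $D_{k-1}>0$. Thus $\sigma^\star$ earns more than $\pi$ against $k-1$ opponents using $\pi$, and $\pi$ is not an equilibrium. Moreover, for every $0<\epsilon\leq1$, Eq.~\eqref{eq:U} and Claim~\ref{clm:chain} give
\[
\cU[\sigma^\star;(1-\epsilon)\sigma^\star+\epsilon\pi]-\cU[\pi;(1-\epsilon)\sigma^\star+\epsilon\pi]
=\sum_{\ell=0}^{k-1}\binom{k-1}{\ell}\epsilon^\ell(1-\epsilon)^{k-1-\ell}D_\ell
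\;\geq\;\epsilon^{k-1}D_{k-1}>0. \qedhere
\]
\end{proof}

The proof in \cite{CK} establishes a stronger stability criterion along the way: $D_\ell>0$ for $1\leq\ell\leq k-2$, provided that $\pi$ is supported on $[W]$. Claim~\ref{clm:chain} contains this too, for every $\pi\neq\sigma^\star$ and every $1\leq\ell\leq k-1$.

\section{Two Sites Rule Out Every Other Policy}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Associate with each congestion function $C$ the polynomial
\[
Q_C(z)=\sum_{j=0}^{k-1}C(j+1)\binom{k-1}{j}z^j .
\]
Then $Q_C(0)=1$, and $Q_C$ is constant if and only if $C=C_{exc}$. For $z>1$, take two sites with values $f=(z^{k-1},1)$, and let $p=\left(\frac{z}{1+z},\frac{1}{1+z}\right)$. Substituting in Eq.~\eqref{eq:value},
\[
\nu_p(1)=\Big(\frac{z}{1+z}\Big)^{k-1}Q_C(z),
\qquad
\nu_p(2)=\Big(\frac{z}{1+z}\Big)^{k-1}Q_C(1/z).
\]
Under $C_{exc}$ these two values agree, so $p=\sigma^\star$ by Theorem~\ref{thm:ESS}.

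Now let $C\neq C_{exc}$. As $z\to\infty$ we have $|Q_C(z)|\to\infty$ and $Q_C(1/z)\to1$, so we can fix $z$ for which $\nu_p(1)\neq\nu_p(2)$ under $C$. Starting from $p$, move probability continuously from the worse site to the better one, until the two expected rewards agree or the worse site has probability 0. In either case we reach a symmetric equilibrium $q\neq\sigma^\star$ under $C$. By Theorem~\ref{thm:opt}, $\SPoA(C)\geq\Cover(\sigma^\star)/\Cover(q)>1$.
\end{proof}

\section{Discussion}

The proof shows why stability and optimality occur together. Suppose the players switch from $\sigma^\star$ to $\pi$ one at a time. The first gains nothing, since $\sigma^\star$ is an equilibrium. Each later one strictly loses, because its predecessors have crowded the very sites that $\pi$ favors. Under the exclusive policy every such private loss is an equal loss in coverage, and Eq.~\eqref{eq:sum} adds these losses up.

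The proof of Theorem~\ref{thm:crit} never uses that $C$ is non-increasing, so it applies to arbitrary real collision payoffs with $C(1)=1$. Its number of sites cannot be reduced, since a game with one site has only one strategy.

\end{document}
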